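# Fourth Moment Theorems without a Chaos Assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fourth Moment Theorems for eigenfunctions of a Markov generator rest on a chaos condition: if $F$ has eigenvalue $\lambda$, then $F^2$ has no spectrum above $2\lambda$. We show that, for interacting spin systems, this algebraic condition follows asymptotically from locality and mixing. On any graph of bounded degree, under a logarithmic Sobolev inequality uniform over pinnings, it holds for all eigenfunctions of the Glauber dynamics with bounded eigenvalues and vanishing influences. These eigenfunctions therefore obey the Gaussian and Gamma moment criteria, and below twice the uniform spectral gap they are always asymptotically Gaussian. On lattices we obtain a polynomial rate and also treat interacting diffusions. The results cover the Ising model at every temperature above the critical one.

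## 1. Introduction

The Fourth Moment Theorem of Nualart and Peccati [21] says that unit-variance variables $F_n$ in a fixed Wiener chaos converge in law to a standard Gaussian $\mathcal N$ exactly when $\mathbb EF_n^4\to3$. Nourdin and Peccati [20] made it quantitative by Stein's method. A Wiener chaos is an eigenspace of the Ornstein–Uhlenbeck generator, and Ledoux [18] began the study of the same phenomenon for other Markov generators. Azmoodeh, Campese and Poly [3] isolated a simple sufficient condition. If $-H$ is a diffusion generator, $HF=\lambda F$, $\mathbb EF^2=1$ and

$$F^2\in\bigoplus_{s\le2\lambda}\operatorname{Ker}(H-s),\tag{1.1}$$

then the carré du champ satisfies $\operatorname{Var}\Gamma(F)\le\frac{\lambda^2}{3}(\mathbb EF^4-3)$, and the theorem follows.

Later work for diffusions [4, 6] keeps a hypothesis of this kind. The results for Poisson chaos [13], Rademacher chaos [12, 23] and degenerate $U$-statistics [10] use product formulae that come from independence. In the last two cases one must also assume that no single coordinate has a large influence. The theory has thus been confined to generators whose eigenfunctions can be written down. It says nothing about the Glauber dynamics of the planar Ising model, whose eigenfunctions are unknown and have no reason to satisfy (1.1).

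We show that no algebraic hypothesis is needed for such systems. Below, $D_iF$ is $F$ minus its conditional expectation given all spins except the one at site $i$, and $d_W$ is the Wasserstein distance.

**Theorem 1.1.** *Consider spin systems on graphs of bounded degree that satisfy a logarithmic Sobolev inequality with a common constant under all pinnings. Let $F_n$ be a centered, unit-variance eigenfunction of the Glauber generator of the $n$-th system. Assume that the eigenvalues are bounded and that $\max_i\|D_iF_n\|_2\to0$. Then*

$$d_W(F_n,\mathcal N)\le\sqrt{\tfrac{2}{3\pi}\,(\mathbb EF_n^4-3)^+}+o(1),$$

*and the following are equivalent:*

1. *$F_n$ converges in distribution to $\mathcal N$;*
2. *$\mathbb EF_n^4\to3$.*

To our knowledge this is the first such theorem for eigenfunctions of interacting systems that are not exactly solvable. Its main features are as follows.

- The mixing hypothesis is the standard one. It holds for the subcritical Ising model on lattices, and for the Ising and hard-core models on all bounded-degree graphs in the tree uniqueness region (Section 5).
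- Condition (1.1) becomes a conclusion (Corollary 2.4). The Gamma criterion of [3] follows as well.
- Below twice the uniform spectral gap no moment condition is needed, and this threshold is sharp.
- On lattices the error is a power of the maximal influence, and the bound also holds for Langevin diffusions (Theorem 4.3).
- For translation-invariant systems on a torus, the influence condition is automatic in the momentum eigenbasis. Neither it nor the mixing hypothesis can be dropped in general.

On general graphs we treat only finite spin sets, and the $o(1)$ is not explicit.

The proof views an eigenfunction as a superposition of a few local excitations. We show that $D_i$ lowers the energy carried far from $i$ by at least the spectral gap, and then induct on the energy, through pinned systems. The splitting into near and far parts is in the spirit of the geometric method in $N$-body spectral theory. We also use approximation by low-degree polynomials. For many graphical models this is proved in [7, 15], and [7] applies it to low-energy Glauber eigenspaces. We derive the version we need from the computation of Alev and Lau [2], applied to functions orthogonal to low degrees as in [17]. Earlier work on interacting systems includes Minlos's construction of invariant subspaces at high temperature [19] and central limit theorems for spin statistics, such as [14, 16].

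## 2. Main Results

### 2.1. Setting

Let $V$ be the vertex set of a finite graph of maximal degree at most $\Delta$, with closed balls $B(i,r)$. Spins take values in a finite set, and $\mu(x)\propto\prod_Cw_C(x_C)$, where $C$ runs over cliques and $w_C\ge0$. Functions are real and defined on the support of $\mu$. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, and $\|\cdot\|=\|\cdot\|_2$.

For $W\subset V$, let $E_W$ be conditional expectation given the spins outside $W$. Put

$$D_i=\mathrm{Id}-E_{\{i\}},\qquad H_W=\sum_{i\in W}D_i,\qquad P^W_t=e^{-tH_W},\qquad \mathcal E_W(f)=\sum_{i\in W}\|D_if\|^2 .$$

The spectral projections of $H_W$ are denoted by $J^W_{\le a}$, $J^W_{<a}$ and so on. We omit $W$ when $W=V$. The operator $-H$ generates the Glauber dynamics, and its carré du champ is

$$\Gamma(f,g)=\tfrac12\big(fHg+gHf-H(fg)\big)=\tfrac12\sum_i\big(D_if\,D_ig+E_{\{i\}}(D_if\,D_ig)\big).\tag{2.1}$$

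We write $\Gamma(f)=\Gamma(f,f)$, $\mathcal B_a$ for the range of $J_{\le a}$, and $\mathrm I(f)=\max_i\|D_if\|$.

The $D_i$ are orthogonal projections, and $D_i,D_j$ commute unless $i\sim j$. If $f$ depends only on the spins in $T$, then $D_if=0$ for $i\notin T$, and $D_if$ depends only on the spins in $T\cup B(i,1)$.

A *pinning* is a configuration $y$ of positive probability outside some set $W$. The conditional law $\mu^y$ is a spin system on $W$ with generator $-H_W$. Our standing assumption is that, for every pinning,

$$\operatorname{Ent}_{\mu^y}(f^2)\le\frac2\alpha\sum_{i\in W}\mu^y\big[(D_if)^2\big],\qquad\operatorname{Var}_{\mu^y}(f)\le\frac1\rho\sum_{i\in W}\mu^y\big[(D_if)^2\big].\tag{LS}$$

The first inequality implies the second with $\rho=\alpha$, but we keep track of the gap $\rho$ separately. The assumption is inherited by pinned systems. Constants may depend on $\Delta,\alpha,\rho$ and the indicated parameters, and never on the system.

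We record two consequences of (LS). Testing it on $\mathbf 1\{x_i=s\}$ shows that every nonzero conditional probability of one spin is at least $e^{-2/\alpha}$. Hence

$$\mu(x_B=y)\ge e^{-2|B|/\alpha}\quad\text{whenever this probability is positive.}\tag{2.2}$$

Next, by Gross's theorem (see [11]), in every pinned system the semigroup at time $t$ contracts $L^p$ to $L^q$ when $q-1\le e^{2\alpha t}(p-1)$. Thus $\|F\|_p\le C(a,p)\|F\|$ on $\mathcal B_a$. Applying this under each pinning and using Jensen's inequality gives, for $p\ge2$,

$$\|\varphi(H_W)f\|_p\le C(a,p)\,\sup|\varphi|\,\|f\|_p\quad\text{if }\varphi=0\text{ on }(a,\infty).\tag{2.3}$$

The next lemma is a form of the usual finite speed of propagation (compare [22]). Let $\mathsf A$ be $2\Delta\,\mathrm{Id}$ plus twice the adjacency matrix, and let $\mathsf G_t=e^{t\mathsf A}$. This matrix is symmetric, its entries increase with $t$, and its row sums are at most $e^{4\Delta t}$.

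**Lemma 2.1.** *For $i\in W$,*

$$\|D_iP_t^Wf\|\le\sum_{j\in W}\mathsf G_t(i,j)\|D_jf\|.$$

*For $W=V$, the left side may be replaced by the $L^{p(t)}$ norm, where $p(t)=1+e^{2\alpha t}$. In particular,*

$$\mathrm I(P_tf)\le e^{4\Delta t}\,\mathrm I(f),\qquad\|\Gamma(F)\|\le\sum_i\|D_iF\|_4^2\le C(a)\|F\|^2\quad(F\in\mathcal B_a).\tag{2.4}$$

*Proof.* The functions $v_i(t)=D_iP^W_tf$ satisfy

$$v_i'=-H_Wv_i-\sum_{j\in W,\ j\sim i}(D_iv_j-D_jv_i).$$

Each $D_j$ has norm at most $2$ on every $L^p$. By Duhamel's formula, $z_i(t)=\|v_i(t)\|$ satisfies $z(t)\le z(0)+\int_0^t\mathsf Az(s)\,ds$ entrywise. Iterating gives the claim. The same inequality holds for $z_i(t)=\|v_i(t)\|_{p(t)}$, since $P_{t-s}$ contracts $L^{p(s)}$ to $L^{p(t)}$. For the last bound, write $F=P_t(e^{tH}F)$ with $p(t)=4$. ∎

### 2.2. General principle

We first make the argument of [3] stable under small errors. In this subsection $H$ stands for any $H_W$, or for one of the diffusion operators of Section 4.3. The symbols $\Gamma,\mathcal E,P_t,J$ refer to this operator, and $\mathcal E(f,g)=\langle f,Hg\rangle$.

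Let $X\sim\mu$, and let $X^i$ be $X$ with spin $i$ resampled. Put

$$\tau(F)=\sum_{i\in W}\mathbb E\big(F(X^i)-F(X)\big)^4\le16\sum_{i\in W}\|D_iF\|_4^4,$$

and put $\tau=0$ for diffusions. Exchangeability of $(X,X^i)$, or the chain rule, gives

$$\mathcal E(F,F^2)=2\,\mathbb E[F\,\Gamma(F)],\qquad\mathcal E(F,F^3)=3\,\mathbb E[F^2\Gamma(F)]-\tfrac14\tau(F).\tag{2.5}$$

If $f'$ is $M$-Lipschitz, Taylor's formula and Cauchy–Schwarz give

$$\big|\mathcal E(F,f(F))-\mathbb E[f'(F)\Gamma(F)]\big|\le M\sqrt{\mathcal E(F)\tau(F)}.\tag{2.6}$$

For centered $F$ of unit variance, let $\kappa_3=\mathbb EF^3$, $\kappa_4=\mathbb EF^4-3$, and

$$\mathfrak m_\theta(F)=\kappa_4-6\theta\kappa_3+6\theta^2 .$$

**Theorem 2.2.** *Let $\mathbb EF=0$, $\mathbb EF^2=1$, $M^{-1}\le\lambda\le M$, $|\theta|\le M$ and $\|F\|_4+\|\Gamma(F)\|\le M$. Suppose that, for some $\varepsilon\in(0,1]$,*

$$\|HF-\lambda F\|_4\le\varepsilon,\qquad\tau(F)\le\varepsilon,\qquad\|J_{>2\lambda+\varepsilon}(F^2)\|\le\varepsilon.$$

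*Then $\mathfrak m_\theta(F)\ge-C(M)\varepsilon$. Moreover, if $|f'|\le1$ and $f'$ is $M$-Lipschitz, then*

$$\big|\mathbb E[Ff(F)-(1+\theta F)f'(F)]\big|\le\sqrt{\mathfrak m_\theta(F)^+/3}+C(M)\,\varepsilon^{1/3}.$$

*Proof.* Put $Y=F^2-2\theta F-1$, $Z=\Gamma(F)-\lambda(1+\theta F)$ and $S=2\lambda+\varepsilon-H$. The definition of $\Gamma$ gives $\|SY-2Z\|\le C\varepsilon$. By (2.5),

$$\mathbb E[YZ]=\lambda\big(\tfrac13\mathbb EF^4-\theta\kappa_3-1\big)-\lambda\theta(\kappa_3-2\theta)+O(\varepsilon)=\tfrac\lambda3\mathfrak m_\theta(F)+O(\varepsilon).$$

Split $Y=Y_-+Y_+$ with $Y_+=J_{>2\lambda+\varepsilon}Y$. Since $\|J_{>2\lambda}F\|\le\varepsilon/\lambda$, we have $\|Y_+\|\le C\varepsilon$. Therefore

$$0\le\langle Y_-,SY_-\rangle=\langle Y_-,SY\rangle=\tfrac{2\lambda}3\mathfrak m_\theta(F)+O(\varepsilon),$$

which is the first claim. On the range of $J_{\le2\lambda+\varepsilon}$ we have $S^2\le(2\lambda+\varepsilon)S$. Hence $\|SY_-\|^2\le\frac{4\lambda^2}3\mathfrak m_\theta(F)^++C\varepsilon$.

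Let $\Psi=f'(F)$, so that $\|\Psi\|\le1$ and $\mathcal E(\Psi)\le C$. For $t\le1$ we have $\|\Psi-P_t\Psi\|\le C\sqrt t$ and $\|SP_t\Psi\|\le C/t$. Thus

$$2|\langle Z,\Psi\rangle|\le\|SY_-\|+|\langle Y_+,SP_t\Psi\rangle|+C(\varepsilon+\sqrt t)\le\|SY_-\|+C(\varepsilon/t+\sqrt t).$$

Take $t=\varepsilon^{2/3}$. We may assume $f(0)=0$, and then (2.6) gives

$$\lambda\,\mathbb E[Ff(F)-(1+\theta F)f'(F)]=\langle Z,\Psi\rangle+O(\sqrt\varepsilon).\qquad∎$$

### 2.3. Chaos of a Glauber generator

The central result is a triangle inequality for the energies of three functions. Only one of them needs to have small influences.

**Theorem 2.3.** *Let $a,b,c\in\mathbb R$ and $\varepsilon>0$. There is $C=C(a,b,c,\varepsilon)$ with the following property. For all $F\in\mathcal B_a$ and $G\in\mathcal B_b$ of norm at most $1$, and all $K$, the quantity*

$$\varepsilon\|K\|_4+C\big(\|J_{<c}K\|+\mathrm I(K)\big)$$

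*is an upper bound for*

- *(i) $|\mathbb E[FGK]|$, provided that $c>a+b$;*
- *(ii) $|\mathbb E[\Gamma(F,G)K]|$, provided that $c>a+b-2\rho$.*

The proof occupies Section 3. We now deduce the asymptotic form of (1.1). In all statements about sequences, the system may vary with $n$ while $\Delta,\alpha,\rho$ stay fixed.

**Corollary 2.4.** *Let $a,b\ge0$. Let $F_n\in\mathcal B_a$ and $G_n\in\mathcal B_b$ be bounded in $L^2$, with $\mathrm I(F_n)+\mathrm I(G_n)\to0$. Then $\mathrm I(F_nG_n)\to0$, and*

$$\|J_{\ge c}(F_nG_n)\|\to0\qquad\text{for every }c>a+b.$$

*Proof.* By interpolation between $L^2$ and $L^6$, $\max_i\|D_iF_n\|_4\to0$, and likewise for $G_n$. Comparing the values at $X$ and $X^i$ gives

$$\|D_i(F_nG_n)\|\le2\|D_iF_n\|_4\|G_n\|_4+2\|F_n\|_4\|D_iG_n\|_4 .$$

So $Y_n=F_nG_n$ satisfies $\mathrm I(Y_n)\to0$.

Fix $c_1\in(a+b,c)$ and a continuous $\varphi$ with values in $[0,1]$, equal to $0$ on $[0,c_1]$ and to $1$ on $[c,\infty)$. Let $K_n=\varphi(H)Y_n$. Then $J_{<c_1}K_n=0$, and $K_n$ is bounded in $L^4$ by (2.3) applied to $1-\varphi$. Since $\varphi(s)$ is a uniform limit of polynomials in $e^{-s}$, (2.4) gives $\mathrm I(K_n)\to0$. By Theorem 2.3(i), $\|J_{\ge c}Y_n\|^2\le\mathbb E[Y_nK_n]\to0$. ∎

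## 3. The Spectrum of a Product

### 3.1. Polynomials

Let $\mathcal P_m$ be the span of the functions that depend on at most $m$ spins.

**Lemma 3.1.**

*(a) For every integer $k\ge0$,*
$$\sum_{j\in W}\|(1+H_W)^kD_jf\|^2\le C(k)\|(1+H_W)^{k+1}f\|^2.$$

*(b) If each site belongs to at most $k$ of the sets $A_n\subset W$, then*
$$\sum_n\|H_{A_n}f\|^2\le k\big(\|H_Wf\|^2+2\Delta\,\mathcal E_W(f)\big).$$

*(c) If $g\in\mathcal P_m$, then $H_Wg\in\mathcal P_{m+\Delta}$ and $\|H_Wg\|\le(\Delta+1)m\|g\|$.*

*Proof.* (a) We have $H_W^kD_j=\sum_l\binom kl\operatorname{ad}_{H_W}^l(D_j)H_W^{k-l}$. The $l$-th commutator is a signed sum of at most $C(l)$ products of operators $D_{j'}$ with $j'\in W\cap B(j,l)$. Bound each product by its rightmost factor, square, and sum over $j$.

(b) Expand $\|H_Af\|^2=\sum_{i,j\in A}\langle D_if,D_jf\rangle$. Terms with $i\not\sim j$ are nonnegative, because $D_iD_j$ is then a projection. The absolute values of the remaining terms, summed over $W$, total at most $\Delta\mathcal E_W(f)$. Compare with the expansion of $\|H_Wf\|^2$.

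(c) The first claim follows from locality. For the second, split $W$ into $\Delta+1$ independent sets. For such a set $A$, the projections $D_i$, $i\in A$, commute, and any product of $m+1$ distinct ones annihilates $g$. So $g$ has $H_A$-spectrum in $\{0,\dots,m\}$. ∎

**Lemma 3.2.** *For each $\varepsilon>0$ there is $d\ge1$ such that the orthogonal projection $p$ of any $f$ onto $\mathcal P_d$ satisfies $\|f-p\|\le\varepsilon\big(\|f\|+\mathcal E(f)^{1/2}\big)$.*

*Proof.* Let $n=|V|$ and $g=f-p$. We may assume $n>d$. Write $\Pi_T=E_{V\setminus T}$, and let $m_k$ be the average of $\|\Pi_Tg\|^2$ over the sets $T$ of size $k$. This sequence is nondecreasing and vanishes for $k\le d$.

Let $1\le k<n$. For $|U|=k+1$, put $h_U=\frac1{k+1}\sum_{i\in U}\Pi_{U\setminus i}\,g$. The average of $\langle\Pi_Ug,h_U\rangle$ is $m_k$, so $m_k^2\le m_{k+1}\operatorname{avg}\|h_U\|^2$.

For $|T|=k-1$ and $i\notin T$, put $\phi_i=\Pi_{T\cup i}\,g-\Pi_Tg$. Then $\Pi_T\phi_i=0$, and $D_j\phi_i=0$ for $j\notin T\cup i$. The Poincaré inequality on $V\setminus T$ gives

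$$\sum_{i\ne j}\langle\phi_i,\phi_j\rangle\le\Big\|\sum_i\phi_i\Big\|^2\le\frac1\rho\sum_i\|\phi_i\|^2.$$

The average of $\|\phi_i\|^2$ is $m_k-m_{k-1}$. Expanding $\|h_U\|^2$, we obtain

$$m_k^2\le m_{k+1}\Big(m_{k-1}+\Big[\frac1{k+1}+\frac{k}{k+1}\cdot\frac1{\rho(n-k)}\Big](m_k-m_{k-1})\Big).$$

Set $r_k=1-m_{k-1}/m_k$, with $r_k=1$ when $m_k=0$. The last inequality gives

$$(k+1)r_{k+1}\ge k\,r_k\Big(1-\frac1{\rho(n-k)}\Big).$$

Fix $\zeta\in(0,1/2)$ and let $s=\lfloor\zeta n\rfloor$. For $d$ large we have $s\ge\max(2/\rho,\zeta n/2)$. Starting from $r_d=1$ and using $1-x\ge e^{-2x}$ on $[0,1/2]$, we get $r_k\ge\frac dn(\zeta/2)^{2/\rho}$ for $k\le n-s$. Multiplying the factors $1-r_k$ over $n-2s<k\le n-s$ gives

$$m_{n-2s}\le\omega^2\|g\|^2,\qquad\omega^2=\exp\big(-d(\zeta/2)^{1+2/\rho}\big).$$

Let $T$ be uniform of size $n-2s$. By (LS), the average of $\|f-\Pi_Tf\|^2$ is at most $2\zeta\mathcal E(f)/\rho$. Averaging the identity $\|g\|^2=\langle f-\Pi_Tf,g\rangle+\langle f,\Pi_Tg\rangle$ gives

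$$\|g\|\le\sqrt{2\zeta\mathcal E(f)/\rho}+\omega\|f\|.$$

Choose $\zeta$ small and then $d$ large. ∎

### 3.2. Near and far excitations

Fix a time $u>0$ and an integer $L\ge1$. For $i\in W$ and $1\le n\le L$, split $W$ into a near part, an outer part and an annulus:

$$N=W\cap B(i,nL),\qquad O=W\setminus B(i,(n+1)L),\qquad A=W\setminus(N\cup O).$$

The dependence on $(W,i,n)$ is left implicit, and balls are always taken in the original graph. No edge joins $N$ to $O$, so the operators indexed by $O$ commute with those indexed by $N$.

**Lemma 3.3.** *For $g\in\mathcal P_m$,*

$$\frac1L\sum_{n=1}^L\sum_{i\in W}\big\|D_iP_u^Wg-P_u^OD_iP_u^Ng\big\|^2\le\frac{C(u,m)}L\|g\|^2.$$

*Proof.* We have $P_u^OD_iP_u^N=D_iP_u^{W\setminus A}$, and

$$D_i\big(P_u^{W\setminus A}-P_u^W\big)g=\int_0^uD_iP_{u-v}^{W\setminus A}H_AP_v^Wg\,dv.$$

Fix $v$ and put $h=P_v^Wg$. By Lemma 2.1 and Cauchy–Schwarz, the squared norm of the integrand is at most

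$$e^{4\Delta u}\sum_{k\in W}\mathsf G_u(i,k)\|D_kH_Ah\|^2.$$

Now $D_kH_Ah=H_AD_kh+\sum_{j\in A,\,j\sim k}[D_k,D_j]h$. For fixed $i$, the annuli are disjoint as $n$ varies. Lemma 3.1(b) therefore gives

$$\sum_{n=1}^L\|D_kH_Ah\|^2\le C\|(1+H_W)D_kh\|^2+C\sum_{j\in W\cap B(k,1)}\|D_jh\|^2.$$

The right side does not depend on $i$. Sum over $i$ and $k$ and apply Lemma 3.1(a). The result is at most $C(u)\|(1+H_W)^2g\|^2$, which is at most $C(u,m)\|g\|^2$ by Lemma 3.1(c). ∎

The next lemma says that the near part relaxes at rate $\rho$ even when the rest of the system is frozen. This does not follow from the gap of each ball separately, because the balls overlap too much on graphs of exponential growth.

Let $\mathcal C_k(W)$ be the span of the functions that depend on $x_W$ only through the spins in a union of $k$ sets of diameter at most $L$. Dependence on the spins outside $W$ is unrestricted. Put $\|g\|_{(k)}=\|(1+H)^kg\|$ and

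$$Z_W(g)=\frac1L\sum_{n=1}^L\sum_{i\in W}\|D_iP_u^Ng\|^2.$$

**Lemma 3.4.** *For $g\in\mathcal C_k(W)\cap\mathcal P_m$,*

$$Z_W(g)\le C(k)\,e^{-2\rho u}\|g\|_{(k)}^2+\frac{C(k,u,m)}L\|g\|^2.$$

*Proof.* We induct on $k$. For $k=0$ the left side vanishes. Let $k\ge1$ and $h=D_iP_u^Ng$. The Poincaré inequality on $O$ gives

$$\|h\|^2=\|E_Oh\|^2+\|h-E_Oh\|^2\le\|P_u^Oh\|^2+\frac1\rho\sum_{j\in O}\|D_iP_u^ND_jg\|^2.$$

Put $W_j=W\setminus B(j,L)$. If $j\in O$, then $i\in W_j$ and $N=W_j\cap B(i,nL)$. Sum over $i$, average over $n$, and use Lemma 3.3 together with $\mathcal E_W(P_u^Wg)\le e^{-2\rho u}\mathcal E(g)$. This yields

$$Z_W(g)\le2e^{-2\rho u}\mathcal E(g)+\frac{C(u,m)}L\|g\|^2+\frac1\rho\sum_{j\in W}Z_{W_j}(D_jg).$$

A spanning function of $\mathcal C_k(W)$ is annihilated by $D_j$ unless $j$ lies in one of its $k$ sets. In that case this set and all neighbours of $j$ lie in $B(j,L)$. Hence $D_jg\in\mathcal C_{k-1}(W_j)\cap\mathcal P_{m+\Delta}$.

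Apply the induction hypothesis to each $D_jg$. By Lemma 3.1(a) and (c),

$$\sum_j\|D_jg\|_{(k-1)}^2\le C(k)\|g\|_{(k)}^2,\qquad\sum_j\|D_jg\|^2\le(\Delta+1)m\|g\|^2.\qquad∎$$

We can now show that $D_i$ lowers the energy far from $i$ by $\rho$.

**Proposition 3.5.** *Let $a\ge0$ and $\eta,\varepsilon>0$. There is $L_0(a,\eta,\varepsilon)$ such that, for all $L\ge L_0$ and $F\in\mathcal B_a$,*

$$\frac1L\sum_{n=1}^L\sum_{i\in V}\Big\|J^{\,V\setminus B(i,(n+1)L)}_{>a-\rho+\eta}D_iF\Big\|^2\le\varepsilon\|F\|^2.$$

*Proof.* Write the left side as $\sigma(F)^2$. Then $\sigma$ is a seminorm and $\sigma(f)^2\le\mathcal E(f)$. Let $\|F\|=1$ and $\delta\in(0,1)$. By Lemma 3.2 there are $d=d(a,\delta)$ and $p\in\mathcal P_d$ with $\|p\|\le1$ and $\|F-p\|\le\delta$.

Choose a continuous $\chi$ with values in $[0,1]$, equal to $1$ on $[0,a]$ and to $0$ on $[a+\eta/2,\infty)$. Since $F-\chi(H)p=\chi(H)(F-p)$,

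$$\sigma(F-\chi(H)p)\le\delta\sqrt{a+\eta}.\tag{3.1}$$

Iterating Lemma 3.1(c) gives $\|H^kp\|\le\big((\Delta+1)(d+\Delta)\big)^kk!$. So $\|e^{\gamma H}p\|\le2$ for some $\gamma=\gamma(d)>0$.

Fix $u>0$. Polynomials multiplied by $e^{-\gamma s/2}$ are dense in $C_0[0,\infty)$. Hence there is a polynomial $Q$, independent of the system, with

$$(1+s)^d\,|Q(s)-e^{us}\chi(s)|\le\delta e^{\gamma s}\qquad(s\ge0).$$

For $q=Q(H)p$ it follows that

$$\sigma(\chi(H)p-P_uq)\le2\delta,\qquad\|q\|_{(d)}\le C(a,\eta,d)\,e^{(a+\eta/2)u}.\tag{3.2}$$

Let $r=\deg Q$. By locality, $q$ is a sum of functions each depending on the spins in $d$ balls of radius $r$, and $q\in\mathcal P_{d+r\Delta}$. In particular $q\in\mathcal C_d(V)$ whenever $L\ge2r$.

The operator $J^O_{>a-\rho+\eta}P_u^O$ has norm at most $e^{-(a-\rho+\eta)u}$. Lemmas 3.3 and 3.4 and (3.2) give

$$\sigma(P_uq)\le e^{-(a-\rho+\eta)u}Z_V(q)^{1/2}+C'L^{-1/2}\le C(a,\eta,d)\,e^{-\eta u/2}+C''L^{-1/2}.\tag{3.3}$$

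Here $C'$ and $C''$ depend on $a,\eta,d,u,Q$, but not on $L$. Add (3.1), the first bound in (3.2), and (3.3). Choose $\delta$ small, then $u$ large, and finally $L$ large. ∎

### 3.3. Proof of Theorem 2.3

If $a<0$ or $b<0$ there is nothing to prove. We show that (ii) implies (i) for the same $a,b$. We then show that (ii) for $a$ follows from (i) for values $a'\le a-\rho/2$. Induction on $\lfloor2a/\rho\rfloor$ completes the proof. We use twice that

$$\|P_TK\|\le e^{-cT}\|K\|+\|J_{<c}K\|.\tag{3.4}$$

*Step 1: (ii) implies (i).* Let $c>a+b$. Put $F_s=e^{sH}F$ and $G_s=e^{sH}G$. Differentiating $\mathbb E[F_sG_sP_sK]$ gives

$$\mathbb E[FGK]=\mathbb E[F_TG_TP_TK]-2\int_0^T\mathbb E[\Gamma(F_s,G_s)P_sK]\,ds.$$

By hypercontractivity, the first term is at most $C(a,b)e^{(a+b)T}\|P_TK\|$ in absolute value. In view of (3.4), choose $T$ so that its contribution to the coefficient of $\|K\|_4$ is at most $\varepsilon/2$. For $s\le T$,

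$$\|P_sK\|_4\le\|K\|_4,\qquad\|J_{<c}P_sK\|\le\|J_{<c}K\|,\qquad\mathrm I(P_sK)\le e^{4\Delta T}\mathrm I(K).$$

Apply (ii) to the integrand, with $\varepsilon/(4Te^{(a+b)T})$ in place of $\varepsilon$.

*Step 2: the induction.* Let $c>a+b-2\rho$. Choose $\eta\in(0,\rho/2]$ and $c'$ so that $a'=a-\rho+\eta$ and $b'=b-\rho+\eta$ satisfy $a'+b'<c'<c$. By (2.1),

$$\mathbb E[\Gamma(F,G)K]=\sum_i\mathbb E\big[(K-\tfrac12D_iK)\,D_iF\,D_iG\big].$$

The terms containing $D_iK$ contribute at most $C\,\mathrm I(K)$, by Hölder's inequality and (2.4).

Let $\varepsilon_1>0$. Apply Proposition 3.5 to $F$ and $G$ with the same $L$. It gives a radius $R\le R_0(a,b,\eta,\varepsilon_1)$ such that, with

$$W_i=V\setminus B(i,R),\qquad f_i=J^{W_i}_{\le a'}D_iF,\qquad g_i=J^{W_i}_{\le b'}D_iG,$$

we have $\sum_i\big(\|D_iF-f_i\|^2+\|D_iG-g_i\|^2\big)\le2\varepsilon_1$.

By (2.3), $\|f_i\|_4\le C\|D_iF\|_4$ with $C$ independent of $R$. Hölder's inequality and (2.4) then give

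$$\sum_i\big|\mathbb E[K(D_iF\,D_iG-f_ig_i)]\big|\le C\sqrt{\varepsilon_1}\,\|K\|_4.$$

Fix $\varepsilon_1$ so that this is at most $\frac\varepsilon3\|K\|_4$. This also fixes $R_0$.

Condition on the spins in $B(i,R)$. In the pinned system, $f_i$ and $g_i$ have spectrum in $[0,a']$ and $[0,b']$. So (i) applies there with $a',b',c'$, any $\varepsilon_2>0$, and a corresponding constant $C_2$. By (2.2), conditional $L^2$ and $L^4$ norms are at most $M=M(R_0)$ times the unconditional ones. We use this for the terms involving $K$, and Cauchy–Schwarz over the pinned configuration for $f_i$ and $g_i$. This gives

$$|\mathbb E[Kf_ig_i]|\le M\|f_i\|\,\|g_i\|\Big(\varepsilon_2\|K\|_4+C_2\,\mathrm I(K)+C_2\|J^{W_i}_{<c'}K\|\Big).$$

Also $\sum_i\|f_i\|\|g_i\|\le\sqrt{ab}$. Fix $\varepsilon_2$ with $M\sqrt{ab}\,\varepsilon_2\le\varepsilon/3$.

It remains to compare $H_{W_i}$ with $H$. Differentiating $e^{sH_{W_i}}J^{W_i}_{<c'}P_sK$ gives

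$$J^{W_i}_{<c'}K=e^{TH_{W_i}}J^{W_i}_{<c'}P_TK+\int_0^Te^{sH_{W_i}}J^{W_i}_{<c'}H_{B(i,R)}P_sK\,ds.$$

Since $\|H_{B(i,R)}P_sK\|\le|B(i,R)|\,e^{4\Delta s}\,\mathrm I(K)$, (3.4) yields

$$\|J^{W_i}_{<c'}K\|\le e^{-(c-c')T}\|K\|_4+C(T,R_0,c')\big(\|J_{<c}K\|+\mathrm I(K)\big).$$

Choosing $T$ with $MC_2\sqrt{ab}\,e^{-(c-c')T}\le\varepsilon/3$ proves (ii). ∎

## 4. Fourth Moment Theorems for Interacting Generators

Exact eigenfunctions are not required. Call a sequence $(F_n)$ *admissible at $\lambda>0$* if

- $\mathbb EF_n=0$, $\mathbb EF_n^2=1$ and $\mathrm I(F_n)\to0$;
- $F_n$ has spectrum in $[\lambda-\eta_n,\lambda+\eta_n]$, for some $\eta_n\to0$.

Nonzero eigenvalues are at least $\rho$. So every subsequence of the sequence in Theorem 1.1 has an admissible subsequence, and Theorem 1.1 follows from Theorem 4.1 below.

An admissible sequence is bounded in every $L^p$, and $\|HF_n-\lambda F_n\|_4\to0$. By (2.4), $\Gamma(F_n)$ is bounded in $L^2$. Moreover

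$$\tau(F_n)\le C\max_i\|D_iF_n\|_4^2\to0.$$

Corollary 2.4 gives $\|J_{>2\lambda+\varepsilon}(F_n^2)\|\to0$ for each fixed $\varepsilon>0$. Thus *Theorem 2.2 applies to $F_n$ with some $\varepsilon_n\to0$.*

### 4.1. Gaussian approximation

**Theorem 4.1.** *Let $(F_n)$ be admissible at $\lambda$. Then*

$$\liminf_n\big(\kappa_4(F_n)-\tfrac32\kappa_3(F_n)^2\big)\ge0,\qquad d_W(F_n,\mathcal N)\le\sqrt{\tfrac2{3\pi}\kappa_4(F_n)^+}+o(1).$$

*The sequence converges in distribution to $\mathcal N$ if and only if $\kappa_4(F_n)\to0$. If $\lambda<2\rho$, this convergence always holds.*

*Proof.* For the first claim, take $\theta=\kappa_3(F_n)/2$ in Theorem 2.2.

For a $1$-Lipschitz $h$, the solution of Stein's equation $f'-xf=h-\mathbb Eh(\mathcal N)$ satisfies $|f'|\le\sqrt{2/\pi}$ and $|f''|\le2$ [8, Lemma 2.4]. Theorem 2.2 with $\theta=0$ gives the bound on $d_W$. Conversely, convergence in law implies convergence of moments, since $F_n$ is bounded in $L^8$.

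Suppose now that $\lambda<2\rho$. Choose $c>0$ with $2\lambda-2\rho<c<2\rho$, and put $G_n=J_{\le c}(F_n^2)$. By (2.1) and the symmetry of $H$,

$$2\,\mathbb E[\Gamma(F_n,G_n)F_n]=\mathbb E[F_n^2\,HG_n]=\mathcal E(G_n).$$

For small $\eta$ we have $\lambda-\eta>(\lambda+\eta)+c-2\rho$. Theorem 2.3(ii) with $K=F_n$ therefore gives $\mathcal E(G_n)\to0$. By the Poincaré inequality, $\|J_{\le c}(F_n^2-1)\|\to0$.

Apply Theorem 2.3(ii) once more, to $\Gamma(F_n)$ and $K=F_n^2-1$. This is allowed because $c>2(\lambda+\eta)-2\rho$ for small $\eta$, and $\mathrm I(F_n^2)\to0$. We get $\mathbb E[(F_n^2-1)\Gamma(F_n)]\to0$. By (2.5), this expectation equals $\frac\lambda3\kappa_4(F_n)+o(1)$. ∎

**Remark.** The threshold $2\rho$ is sharp. For independent signs $\rho=1$. The product of two normalized sums over large disjoint sets has eigenvalue $2$, and it converges to a product of two independent Gaussians.

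### 4.2. Gamma approximation

For $\theta\ne0$, let $Z_\theta=\theta\,\xi-1/\theta$, where $\xi$ has the Gamma law with shape $\theta^{-2}$ and scale $1$.

**Theorem 4.2.** *An admissible sequence converges in distribution to $Z_\theta$ if and only if*

$$\kappa_4(F_n)-6\theta\kappa_3(F_n)+6\theta^2\to0.$$

*Proof.* The variable $Z_\theta$ is centered with unit variance, and has $\kappa_3=2\theta$ and $\kappa_4=6\theta^2$. Necessity follows by uniform integrability.

For sufficiency, apply Theorem 2.2 to multiples of $\cos tx$ and $\sin tx$. The characteristic function $\phi$ of any subsequential limit then solves $(1-i\theta t)\phi'(t)=-t\phi(t)$ with $\phi(0)=1$. The unique solution is the characteristic function of $Z_\theta$. ∎

### 4.3. Lattices and diffusions

Let $V$ be a finite subset of $\mathbb Z^\nu$ or a discrete torus $(\mathbb Z/n\mathbb Z)^\nu$, with nearest-neighbour edges. We allow two kinds of dynamics.

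- *Glauber dynamics*, as above. Put $\nabla_i=D_i$.
- *Langevin dynamics.* Spins lie on the circle and $\mu\propto e^{-U}dx$. Here $U$ is a sum of smooth site and edge potentials, with $|\partial_i\partial_jU|\le\mathsf k$. Put $\nabla_i=\partial_i$ and $H_W=\sum_{i\in W}(-\partial_i^2+\partial_iU\,\partial_i)$.

In both cases we assume (LS) with $\nabla_i$ in place of $D_i$, and we set $\mathrm I(F)=\max_i\|\nabla_iF\|$.

Three earlier estimates extend to Langevin dynamics, with constants depending also on $\mathsf k$. The bound (2.3) uses only (LS). Lemma 2.1 follows in the same way from

$$\partial_iH_W=H_W\partial_i+\sum_{j\in W}(\partial_i\partial_jU)\,\partial_j.$$

Lemma 3.1(b) follows from Bochner's identity

$$\|H_Af\|^2=\sum_{i,j\in A}\Big(\|\partial_i\partial_jf\|^2+\mathbb E[\partial_i\partial_jU\,\partial_if\,\partial_jf]\Big).$$

**Theorem 4.3.** *For either dynamics, let $F$ be a centered, unit-variance eigenfunction with eigenvalue $\lambda\le\Lambda$. Then*

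$$d_W(F,\mathcal N)\le\sqrt{\tfrac2{3\pi}\kappa_4(F)^+}+C(\Lambda,\nu)\,\mathrm I(F)^{1/(12\nu+3)}.$$

*Proof.* We use Bernstein's blocking method, followed by a Hoeffding decomposition as in [10]. Put $\delta=\mathrm I(F)$, $\eta=\delta^{1/(4\nu+1)}$ and $R=\lceil\eta^{-8}\rceil$. We may assume that $\delta$ is small. Since $F=e^{\lambda t}P_tF$, Lemma 2.1 gives $\max_i\|\nabla_iF\|_4\le C\delta$. With (2.4),

$$\sum_i\|\nabla_iF\|_4^4\le C\delta^2.\tag{4.1}$$

*Cutting the lattice.* For $0\le t<R$, let $A_t$ be the set of sites with some coordinate congruent to $t$ modulo $R$. On the torus, coordinates are taken in $\{0,\dots,n-1\}$. Each site lies in at most $\nu$ of these sets. By Lemma 3.1(b), one of them, $A$, satisfies $\|H_AF\|^2\le C/R$. The components $Q$ of $W=V\setminus A$ have at most $(2R)^\nu$ sites each.

Let $\tilde F=J^W_{[\lambda-\eta,\lambda+\eta]}F$, which is centered. Since $(H_W-\lambda)F=-H_AF$, we have $\|F-\tilde F\|\le C\eta^3$. By (2.3), interpolation with $L^8$, and (2.4) applied under each pinning,

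$$\|F-\tilde F\|_4\le C\eta,\qquad\|(H_W-\lambda)\tilde F\|_4\le C\eta,\qquad\|\Gamma_W(\tilde F)\|\le C.\tag{4.2}$$

Here $\Gamma_W$ is the carré du champ of $H_W$.

*The square of $\tilde F$.* Fix the spins $y$ in $A$, and write $\|\cdot\|_y$ for the norm of $L^2(\mu^y)$. The components are now independent, and $H_W=\sum_QH_Q$. So $\tilde F$ is a finite combination of tensor products of eigenfunctions of the $H_Q$, with total eigenvalue at most $\lambda+\eta$. Each tensor product has at most $k=\lfloor(\Lambda+1)/\rho\rfloor$ nonconstant factors.

Put $D_Q=\mathrm{Id}-E_Q$, and $D_S=\prod_{Q\in S}D_Q$ for a set $S$ of components. Define

$$f\diamond g=\sum_S(-1)^{|S|}D_S(D_Sf\,D_Sg).$$

For tensor products of eigenfunctions, $f\diamond g$ is again a tensor product. Its factor at $Q$ is $f_Qg_Q$ if one of these two is constant, and is the constant $E_Q[f_Qg_Q]$ otherwise. Hence $\tilde F\diamond\tilde F$ has $H_W$-spectrum in $[0,2\lambda+2\eta]$.

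The term $S=\emptyset$ of $\tilde F\diamond\tilde F$ is $\tilde F^2$. The term indexed by $S$ has Hoeffding components only on sets $T\supset S$ with $|T|\le2k$. By orthogonality of these components and hypercontractivity,

$$\|\tilde F^2-\tilde F\diamond\tilde F\|_y^2\le4^k\sum_{S\ne\emptyset}\|(D_S\tilde F)^2\|_y^2\le C\sum_{S\ne\emptyset}\|D_S\tilde F\|_y^4\le C\sum_Q\|D_Q\tilde F\|_y^4.$$

The last step uses $\|D_S\tilde F\|_y\le\|D_Q\tilde F\|_y$ for $Q\in S$, and $\sum_{S\ni Q}\|D_S\tilde F\|_y^2\le2^k\|D_Q\tilde F\|_y^2$.

For Glauber dynamics, $D_i\tilde F=D_iD_Q\tilde F$ when $i\in Q$. By (2.4), the same right side then bounds the conditional version of $\tau(\tilde F)$.

Since $D_Q$ commutes with $H_W$, the Poincaré inequality on $Q$ gives

$$\|D_Q\tilde F\|_y^2\le\|D_QF\|_y^2\le\rho^{-1}\sum_{i\in Q}\|\nabla_iF\|_y^2.$$

Square, sum over $Q$, average over $y$ and use (4.1). We obtain

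$$\|J^W_{>2\lambda+2\eta}(\tilde F^2)\|^2+\tau(\tilde F)\le CR^\nu\delta^2\le C\eta^2.$$

With (4.2), this shows that Theorem 2.2 applies to $H_W$ and $\tilde F/\|\tilde F\|$, with $\varepsilon=C\eta$ and $\theta=0$. Conclude by Stein's method as in Theorem 4.1. Replacing $\tilde F/\|\tilde F\|$ by $F$ changes both $d_W$ and $\kappa_4$ by $O(\eta)$. ∎

## 5. Applications

### 5.1. Ising structure

Consider the nearest-neighbour ferromagnetic Ising model on $(\mathbb Z/n\mathbb Z)^\nu$ at inverse temperature $\beta<\beta_c$. Bauerschmidt and Dagallier [5, Theorem 1.1] bound the inverse logarithmic Sobolev constant of a ferromagnet, in an arbitrary external field, in terms of $\beta$ and the zero-field susceptibility.

Each pinned system is a ferromagnet on a subgraph in a bounded field, so their Dirichlet form is comparable to ours. Its zero-field susceptibility is at most that of the torus, by Griffiths' inequality. The latter is bounded in $n$, by sharpness of the phase transition [1] and Simon's inequality. Hence (LS) holds uniformly in $n$.

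Translations commute with $H$, so there is a basis of complex eigenfunctions $\Phi$ on which they act by characters. For these, $\|D_i\Phi\|^2=\lambda\|\Phi\|^2/n^\nu$ at every site. If the character is real, take $\Phi$ real. Otherwise $\mathbb E\Phi^2=0$, so the real and imaginary parts are orthogonal with equal norms. This produces a real orthonormal *momentum eigenbasis* whose elements satisfy $\mathrm I(F)^2\le2\lambda/n^\nu$. Theorem 4.3 now gives a statement with no influence condition.

**Corollary 5.1.** *Let $\beta<\beta_c$. Every nonconstant element $F$ of a momentum eigenbasis with eigenvalue at most $\Lambda$ satisfies*

$$d_W(F,\mathcal N)\le\sqrt{\tfrac2{3\pi}(\mathbb EF^4-3)^+}+C(\beta,\Lambda,\nu)\,n^{-\nu/(24\nu+6)}.$$

*This includes every centered, unit-variance, translation-invariant eigenfunction with eigenvalue at most $\Lambda$.*

There are many such eigenfunctions. By Lemma 3.1(c) and the min-max principle, at least $\binom{n^\nu}{d}$ eigenvalues are at most $(2\nu+1)d$.

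### 5.2. Other structures

Chen, Liu and Vigoda [9] prove a dimension-free logarithmic Sobolev inequality for spectrally independent systems with bounded marginals on bounded-degree graphs. Both properties are stable under pinning. So Theorems 4.1 and 4.2 apply, on every graph of maximal degree $\Delta\ge3$, to:

- the Ising model with $(\Delta-1)\tanh|\beta|<1$ and any fixed external field;
- the hard-core model with fixed fugacity below $(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$;
- proper $q$-colourings with $q\ge1.77\Delta$, if the graph is triangle-free.

For the Langevin dynamics of the plane rotator model, (LS) holds at high temperature [22]. Corollary 5.1 therefore holds for this diffusion as well, with the same proof.

### 5.3. Necessity of the hypotheses

Choose $\phi$ with $(1+\sin^22\phi)^2=3$, and put

$$F=(\sigma_1\cos\phi+\sigma_2\sin\phi)(\sigma_3\cos\phi+\sigma_4\sin\phi).$$

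If the $\sigma_k$ are independent uniform signs, then $F$ is a bounded eigenfunction with $\mathbb EF^2=1$ and $\mathbb EF^4=3$. So the influence condition cannot be dropped, as is known from [12].

Now let the $\sigma_k$ be the normalized magnetizations of four disjoint Ising cycles of length $n\ge3$, at $\beta=n$. On a cycle, $E_{\{i\}}x_i=\frac12\tanh(2\beta)(x_{i-1}+x_{i+1})$. Hence $F$ is an eigenfunction with eigenvalue $\lambda_n=2(1-\tanh2\beta)$, and $\mathrm I(F)^2\le\lambda_n/n$ by symmetry.

The $\sigma_k$ converge to independent signs. Thus $\mathbb EF^4\to3$, while the limit law is bounded and so not Gaussian. The mixing hypothesis cannot be dropped either, even when the influences are small relative to the eigenvalue.
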